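\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\F}{\mathbb F}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pd}{\partial}

\title{On character sums over small subgroups\\ of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We obtain nontrivial bounds for multiplicative character sums over subgroups of an elliptic
curve $E/\F_p$ below the square root barrier. For example, if $\chi$ is the Legendre symbol and
a function $f$ of bounded degree has a zero or a pole of odd order, then
$|\sum_{P\in G}\chi(f(P))|\le 0.96\,|G|$ for every subgroup $G\subseteq E(\F_p)$ with
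$|G|\gg p^{1/3}$. The Weil bound requires $|G|\gg p^{1/2}$. We also show that the ordinates of
the points of $G$ generate a multiplicative group of order $\gg\min\{p,|G|^3\}$.
}

\section{Introduction.}

Let $p\ge5$ be a prime, $E$ be an elliptic curve over $\F_p$, and $G\subseteq E(\F_p)$ be a
subgroup. For a rational function $f\in\F_p(E)$ and a multiplicative character $\chi$ of order
$d$ put
$$
   S_\chi(f,G)=\sum_{P\in G}\chi(f(P))\,,
$$
where $\chi(0)=\chi(\infty)=0$. We say that $f$ is {\it $d$--ramified} if it has a zero or a
pole, over $\overline{\F}_p$, whose order is not divisible by $d$. Some condition of this kind is
necessary, since otherwise $\chi\circ f$ can be a character of the group $E(\F_p)$.

Sums over subgroups of elliptic curves arise in the study of pseudorandom sequences and of
generators of $E(\F_p)$. D.R. Kohel and I.E. Shparlinski \cite{KS} estimated them for additive
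characters. The multiplicative counterpart (see \cite{BD}, \cite{Chen}) says that
\begin{equation}\label{f:Weil}
   |S_\chi(f,G)|\ll \deg f\cdot p^{1/2}
\end{equation}
for $d$--ramified $f$. I.E. Shparlinski and K.E. Stange \cite{SS} treated the Legendre symbols of
division polynomials at a point of order at least $p^{1/2+\varepsilon}$. These results rest on
the Weil bound. For exponential sums over subgroups of $\F_p^*$ one can go far below $p^{1/2}$,
see \cite{HBK}, \cite{BGK}, because such sums are invariant under dilations by the subgroup.
There is no such invariance on an elliptic curve. As far as we know, the problem of finding any
nontrivial bound for $S_\chi(f,G)$ with $|G|=o(p^{1/2})$ has been open, already for the Legendre
symbol of the abscissa.

One can equally ask how many points of $G$ are mapped by $f$ into a coset of a subgroup
$R\subseteq\F_p^*$. When $G$ is also a multiplicative subgroup, this is the subject of the papers
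of A. Garcia and J.F. Voloch \cite{GV}, D.R. Heath--Brown and S.V. Konyagin \cite{HBK}, and
P. Corvaja and U. Zannier \cite{CZ}. Bounds of their type contain the term $(|G||R|)^{1/3}$, so
they too are nontrivial only for $|G|\gg|R|^{1/2}$. Our main result replaces the exponent $1/2$
by $1/3$ on every elliptic curve.

\begin{theorem}\label{t:main}
For every positive integer $D$ there is a constant $C=C(D)$ with the following property. Let
$R\subseteq\F_p^*$ be a subgroup of index $d$, and $f\in\F_p(E)$ be a $d$--ramified function of
degree $D$. Let also $G\subseteq E(\F_p)$ be a subgroup such that
$$
   |G|\ge C|R|^{1/3}\,.
$$
Then for any $P_0\in E(\F_p)$ and any $\xi\in\F_p^*$ we have
\begin{equation}\label{f:main}
   |\{P\in P_0+G~:~f(P)\in\xi R\}|\le\frac{39}{40}\,|G|\,.
\end{equation}
\end{theorem}

Taking $R=\ker\chi$, we get a bound for character sums.

\begin{corollary}\label{cor:sums}
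Let $\chi$ be a character of order $d$, and $f$ be a $d$--ramified function of degree $D$.
Suppose that $|G|\ge C'(p/d)^{1/3}$, where $C'=C'(D)$ is sufficiently large. Then
$$
   |S_\chi(f,G)|\le\Bigl(1-\frac1{13d^2}\Bigr)|G|\,.
$$
For the Legendre symbol one has $|S_\chi(f,G)|\le0.96\,|G|$.
\end{corollary}

Thus a positive proportion of the values of $f$ on $G$ are quadratic residues, and a positive
proportion are nonresidues, as soon as $|G|\gg p^{1/3}$. We stress that the saving is a constant
factor. We do not prove that $S_\chi(f,G)=o(|G|)$ in this range, and we do not treat additive
characters.

The closest earlier work concerns sumsets in the additive group of $\F_p$. Using Stepanov's
method \cite{Stepanov}, B. Hanson and G. Petridis \cite{HP} proved that an inclusion
$A+B\subseteq R$, $R\ne\F_p^*$, implies $|A||B|\le|R|$. Recently A. Cochrane \cite{Cochrane}
passed the square root barrier in that problem and obtained $\min\{|A|,|B|\}\ll|R|^{2/5}$. We use
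two of his ideas. The first is to multiply the auxiliary functions by a whole space of functions
of the shift. The second is to pass from small rank to a relation of small degree, and to exclude
this relation by the Wronskian bound of V. Guruswami and S. Kopparty \cite{GK}. The comparison of
zeros and degree for a Wronskian built from $|R|$--th powers of several shifts is due to
I.D. Shkredov and I.V. Vyugin \cite{SV}. Wronskians with additional Frobenius rows go back to
K.-O. St\"ohr and J.F. Voloch \cite{StV}. In our argument the determinant lives on an isogenous
curve, all of whose rational points are mapped into $G$. We show that it has a zero of high order
at almost every rational point.

The paper is organized as follows. Section \ref{sec:prelim} contains the construction of the
isogeny and two lemmas on orders of vanishing. In section \ref{sec:rank} we introduce the
auxiliary functions and prove that many of their derivatives are linearly independent. Theorem
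\ref{t:main} is proved in section \ref{sec:proof}. In section \ref{sec:appl} we derive Corollary
\ref{cor:sums} and give applications to groups generated by coordinates and to division
polynomials.

Let us fix the notation. We write $\F$ for the algebraic closure of $\F_p$, and $X,Y$ for the
coordinates in a short Weierstrass equation of $E$. The zero of $E$ is $O$. For a divisor
$\Delta$ on an elliptic curve, $L(\Delta)$ is the $\F$--space of functions $g$ with
$\operatorname{div}g\ge-\Delta$. Its dimension is $\deg\Delta$ if $\deg\Delta>0$. The divisor of
zeros of $g$ is $(g)_0$. Standard facts on elliptic curves can be found in \cite{Silverman}.

\section{Lang's isogeny and orders of vanishing.}\label{sec:prelim}

Put $n=|E(\F_p)|$, $h=|G|$ and $\nu=n/h$. The following construction of S. Lang is well known.

\begin{lemma}\label{l:Lang}
There are an elliptic curve $E'/\F_p$ and a separable isogeny $\varphi:E'\to E$ of degree $\nu$,
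defined over $\F_p$, such that $E'(\F_p)=\varphi^{-1}(G)$.
\end{lemma}

\begin{proof}
Let $F$ be the Frobenius endomorphism of $E$, and $\pi:E\to E'=E/G$ be the quotient map. The
isogeny $1-F$ is separable and has kernel $E(\F_p)\supseteq G$. Hence $1-F=\varphi\pi$, where
$\varphi$ is separable of degree $\nu$ and is defined over $\F_p$. A point $\pi(P)$ is rational
if and only if $(1-F)P\in G$, that is, if and only if $\varphi(\pi(P))\in G$.
\end{proof}

Let $O'$ be the zero of $E'$, and $K=\F(E')$. Fix a nonzero invariant derivation $\pd$ on $E$,
defined over $\F_p$. Since $\varphi$ is unramified, $\pd$ extends to an invariant derivation of
$K$, also defined over $\F_p$. Its kernel is $K^p$. At every point $y\in E'$ there is a local
parameter $z$ with $\pd z=1+O(z)$. So $\pd$ preserves regularity at $y$ and decreases $\ord_y$ by
at most one.

Our first lemma is the usual argument with the indicial polynomial.

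\begin{lemma}\label{l:indicial}
Let $J<m\le p$, and let $\alpha_0,\dots,\alpha_J\in K$ be regular at a point $y$. Suppose that
the operator $\sum_{j\le J}\alpha_j\pd^j$ annihilates nonzero functions $g_1,\dots,g_a$. Suppose
also that the numbers $\ord_yg_i$ are distinct modulo $p$, and that none of them is congruent to
one of $0,1,\dots,m-1$. Then $\ord_y\alpha_J\ge a$.
\end{lemma}

\begin{proof}
We can assume that $\alpha_J\ne0$. Put $\kappa=\max_j(j-\ord_y\alpha_j)\le J$ and
$$
   I(\lambda)=\sum_{j~:~j-\ord_y\alpha_j=\kappa}\alpha_j^*\,\lambda(\lambda-1)\cdots(\lambda-j+1)\,,
$$
where $\alpha_j^*$ is the first nonzero coefficient in the expansion of $\alpha_j$ in powers of
$z$. This is a nonzero polynomial of degree at most $J$. The operator sends $z^\lambda+\cdots$ to
$I(\lambda)z^{\lambda-\kappa}+\cdots$, so all numbers $\ord_yg_i$ are roots of $I$. Every $j$ in
the sum is at least $\kappa$, so the integers $0\le\lambda<\kappa$ are roots as well. Hence
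$a+\max\{\kappa,0\}\le J$, and $\ord_y\alpha_J\ge J-\kappa\ge a$.
\end{proof}

The second lemma is a variant of the bound from \cite{GK}. We need it for functions whose degree
may exceed $p$.

\begin{lemma}\label{l:GK}
Let $l\le a$, and let $\alpha_1,\dots,\alpha_l\in L(MO')$ be not all zero. Let $\mathcal Y$ be
the set of points $y\ne O'$ such that $a\le\ord_y\beta<p$ for some $\F$--linear combination
$\beta$ of these functions. Then
$$
   |\mathcal Y|(a-l)\le l(M+l)\,.
$$
\end{lemma}

\begin{proof}
Let $\alpha=(\alpha_1,\dots,\alpha_l)$, and let $\mathcal W\subseteq K^l$ be the $K$--span of all
vectors $\pd^j\alpha$. If $b=\dim\mathcal W$, then $\alpha,\dots,\pd^{b-1}\alpha$ is a basis of
$\mathcal W$. Fix a nonzero $b\times b$ minor $W$ of the matrix with these rows. It belongs to
$L(l(M+l)O')$. So it suffices to check that $\ord_yW\ge a-l$ for $y\in\mathcal Y$.

Choose $b$ columns whose minor has the least order at $y$. Let $v_1,\dots,v_b$ be the basis of
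$\mathcal W$ which gives the identity matrix in these columns. By Cramer's rule the entries of
$v_i$ are regular at $y$. The vector $\pd v_i$ lies in $\mathcal W$ and vanishes in the chosen
columns, so $\pd v_i=0$. Thus the entries of $v_i$ belong to $K^p$.

We have $\alpha=\sum_i\gamma_iv_i$, where $\gamma_1,\dots,\gamma_b$ are the chosen coordinates of
$\alpha$. Hence $\beta=\sum_i\lambda_i\gamma_i$ with $\lambda_i\in K^p$ regular at $y$. The
orders of the $\lambda_i$ are divisible by $p$, while $\ord_y\beta<p$. Therefore some $\lambda_i$
is a unit at $y$. Replacing $\gamma_i$ by $\beta$ multiplies the Wronskian of
$\gamma_1,\dots,\gamma_b$ by $\lambda_i$. So this Wronskian has order at least $a-b+1$ at $y$.
It is the minor of least order, and the lemma follows.
\end{proof}

\section{On the rank of a system of derivatives.}\label{sec:rank}

In this section and the next one we suppose that Theorem \ref{t:main} fails. Replacing $f(P)$ by
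$\xi^{-1}f(P_0+P)$, we can assume that
\begin{equation}\label{f:assumption}
   |\{P\in G~:~f(P)\notin R\}|<h/40\,,\qquad h\ge Ct^{1/3}\,,\qquad t=|R|\,.
\end{equation}
Zeros and poles of $f$ are counted here among the points with $f(P)\notin R$. Since $f$ takes
each value at most $D$ times, we have $h\le2Dt$, and so $t\ge(C/2D)^{3/2}$. Thus $t$, $p$ and $h$
are large together with $C$. The symbol $o(1)$ denotes a quantity which tends to zero as
$C\to\infty$, uniformly for fixed $D$. Implied constants may depend on $D$.

Let $\Sigma\subseteq E(\F)$ be the set of zeros and poles of $f$. Let $S\subseteq\Sigma$ consist
of those whose order is not divisible by $d$. Put $s=|\Sigma|\le2D$ and $\sigma=|S|$. The set $S$
is nonempty and the orders sum to zero, so $\sigma\ge2$. Our parameters are
\begin{equation}\label{f:parameters}
   \mu=[t^{1/3}]\,,\qquad a=\mu^2\,,\qquad m=4a\,,\qquad l=40s\mu\,.
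\end{equation}
For large $C$ we have
\begin{equation}\label{f:room}
   \mu\ge D\,,\qquad l\le a\,,\qquad D+m+4s\mu\le t<p\,.
\end{equation}
Choose a set $U\subseteq G\setminus(\Sigma\cup\{O\})$ with $|U|=8l$ such that all points $x-u$,
where $x\in\Sigma$ and $u\in U$, are distinct. This can be done greedily, because each chosen
element excludes at most $s^2$ elements and $h>8ls^2+s+1$. None of the points $x-u$ equals $O$.

Consider the following function on $E\times E$:
$$
   \theta(P,u)=\prod_{x\in\Sigma}\bigl(X(u)-X(x-P)\bigr)
               \prod_{x\in\Sigma\setminus\{O\}}\bigl(X(P)-X(x)\bigr)^2\,.
$$
It is regular on $(E\setminus\{O\})^2$ and vanishes on the curves $P+u=x$, $x\in\Sigma$. Its
poles along $P=O$ and $u=O$ have orders at most $4s$ and $2s$, respectively. For $u\in U$ define
nonzero functions on $E'$ by
$$
   f_u(T)=f(\varphi(T)+u)\,,\qquad w_u(T)=\theta(\varphi(T),u)^\mu f_u(T)^t\,.
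$$
The factor $\theta^\mu$ makes the first $\mu$ derivatives of $w_u$ depend on $u$ in a simple way.

\begin{lemma}\label{l:derivatives}
Let $b\in E'(\F)$, $\varphi(b)\ne O$, and $0\le j\le\mu$. There is a function
$\Theta_{j,b}\in L(2s\mu O)$ on $E$ such that
$$
   (\pd^jw_u)(b)=\Theta_{j,b}(u)
$$
for all $u\in U$ with $f_u(b)\in R$.
\end{lemma}

\begin{proof}
Let $\pd$ act in the variable $P$, and put
$$
   \Theta_j(P,u)=f(P+u)^{-t}\,\pd^j\bigl(\theta(P,u)^\mu f(P+u)^t\bigr)\,.
$$
Then $\Theta_{j+1}=\pd\Theta_j+t\,\omega(P+u)\Theta_j$, where $\omega=\pd f/f$. The poles of
$\omega$ are simple and lie in $\Sigma$, so $\theta(P,u)\omega(P+u)$ is regular on
$(E\setminus\{O\})^2$. By induction, for $j\le\mu$ the function $\Theta_j$ is the product of
$\theta^{\mu-j}$ and a function regular there. The recurrence does not increase the order of the
pole along $u=O$. Hence $\Theta_{j,b}=\Theta_j(\varphi(b),\cdot)$ belongs to $L(2s\mu O)$. It
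remains to note that $f_u(b)^t=1$ if $f_u(b)\in R$.
\end{proof}

Now we bound the poles of the higher derivatives. For $u\in U$ consider the effective divisor
$$
   \Delta_u=aO'+\varphi^*\Bigl((m+4s\mu)\,O+m\sum_{x\in S}[x-u]
                               +D\sum_{x\in\Sigma\setminus S}[x-u]\Bigr)\,,
$$
where $[x-u]$ is the point $x-u$ regarded as a divisor. Since $4\sigma+5\le6.5\,\sigma$, we have
\begin{equation}\label{f:M}
   \deg\Delta_u\le M:=a+\nu\bigl((\sigma+1)m+4s\mu+sD\bigr)\le(6.5+o(1))\,\sigma\nu a\,.
\end{equation}

\begin{lemma}\label{l:poles}
If $u\in U$, $c\in L(aO')$ and $j<m$, then $f_u^{-t}\pd^j(w_uc)\in L(\Delta_u)$.
\end{lemma}

\begin{proof}
Poles can occur only at points $y$ lying over $O$ or over $\Sigma-u$. If $\varphi(y)=O$, then
$f_u$ is a unit at $y$. If $\varphi(y)=x-u$ with $x\in S$, then $\ord_y(w_uc)\ge\ord_yf_u^t$. In
both cases it is enough to recall that $\pd$ decreases the order by at most one.

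Let $\varphi(y)=x-u$ with $x\in\Sigma\setminus S$, and write $\ord_xf=di$, $|i|\le D$. Then
$\ord_yf_u^t=(p-1)i$. As $\theta(x-u,u)=0$ and $\mu\ge D$, we have $w_uc=z^{pi}g$ with $g$
regular at $y$. Hence $\pd^j(w_uc)=z^{pi}\pd^jg$. After division by $f_u^t$ the order is at least
$i\ge-D$.
\end{proof}

Fix a basis $c_1,\dots,c_a$ of $L(aO')$ defined over $\F_p$, and a basis $q_1,\dots,q_l$ of
$L(lO)$. For $q\in L(lO)$ and $j\ge0$ consider the row
$$
   A_j(q)=\bigl(q(u)\,\pd^j(w_uc_k)\bigr)_{u\in U,\ 1\le k\le a}\,.
$$
Its columns are indexed by the pairs $(u,k)$. The next statement is the place where the
ramification of $f$ is used.

\begin{proposition}\label{p:rank}
The $lm$ rows $A_j(q_i)$, where $0\le j<m$ and $1\le i\le l$, have rank at least $lm/2$ over $K$.
\end{proposition}

\begin{proof}
Suppose that the rank is less than $lm/2$. We look for a relation
$\sum_{j,i}\alpha_{j,i}A_j(q_i)=0$ with $\alpha_{j,i}\in L(MO')$. There are $lmM$ unknowns over
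$\F$. It suffices to satisfy the relation in a maximal independent set of columns. By Lemma
\ref{l:poles}, the entry in the column $(u,k)$, divided by $f_u^t$, lies in $L(MO'+\Delta_u)$.
So each column gives at most $2M$ linear conditions, and there is a nonzero solution. Put
$\alpha_j^{(u)}=\sum_iq_i(u)\alpha_{j,i}$. Then
\begin{equation}\label{f:relation}
   \sum_{j<m}\alpha_j^{(u)}\pd^j(w_uc)=0\qquad\mbox{for all }u\in U,\ c\in L(aO')\,.
\end{equation}

Let $J$ be the largest index such that $\alpha_{J,1},\dots,\alpha_{J,l}$ are not all zero. A
nonzero element of $L(lO)$ has at most $l$ zeros. Hence $\alpha_J^{(u)}\ne0$ for at least $7l$
elements $u\in U$.

Take such $u$, a point $x\in S$, and any $y$ with $\varphi(y)=x-u$. Write $\ord_xf=di+i'$, where
$1\le i'\le d-1$ and $|i|\le D$. Then
$$
   \ord_yf_u^t\equiv ti'-i\pmod p\,,\qquad t-D\le ti'-i\le p-1-t+D\,.
$$
The order of $\theta(\varphi(\cdot),u)^\mu$ at $y$ lies between $0$ and $4s\mu$. The nonzero
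functions $c\in L(aO')$ have $a$ different orders at $y$, all between $0$ and $a$. In view of
(\ref{f:room}), the functions $w_uc$ have $a$ orders which are distinct modulo $p$ and whose
residues lie in $[m,p-1]$. By (\ref{f:relation}) and Lemma \ref{l:indicial}, we get
$\ord_y\alpha_J^{(u)}\ge a$.

For each $u$ there are $\sigma\nu$ such points $y$. At most $M/p$ of them satisfy
$\ord_y\alpha_J^{(u)}\ge p$. By the choice of $U$, different $u$ give different points, and none
of them is $O'$. Applying Lemma \ref{l:GK} to $\alpha_{J,1},\dots,\alpha_{J,l}$, we obtain
$$
   7l\,(\sigma\nu-M/p)(a-l)\le l(M+l)\,.
$$
Here $l=o(a)$, and $M/p=o(\nu)$ because $a\le p^{2/3}$. Thus $M\ge(7-o(1))\sigma\nu a$. This
contradicts (\ref{f:M}) for large $C$.
\end{proof}

\section{Proof of the main theorem.}\label{sec:proof}

We keep the notation and the assumptions of section \ref{sec:rank}. Put
$$
   e=l+2s\mu=\frac{21}{20}\,l\,.
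$$
For $q\in L(eO)$ and $0\le i<\mu$ consider the Frobenius row
$$
   B_i(q)=\bigl(q(u)\,(\pd^ic_k)^p\bigr)_{u\in U,\ 1\le k\le a}\,.
$$
Let $\mathcal B$ be the $K$--span of these rows. Their entries lie in $K^p$, so
$\pd\mathcal B\subseteq\mathcal B$.

If $q$ runs over a basis of $L(eO)$, we get $e\mu$ rows, and they are linearly independent.
Indeed, they form the Kronecker product of the matrices $(q(u))$ and $((\pd^ic_k)^p)$. The first
has rank $e$, since $e<|U|$. The second has rank $\mu$, since the Wronskian of $L(aO')$ is
nonzero: the orders $0,-2,\dots,-a$ of its elements at $O'$ are distinct modulo $p$.

Now go through the rows $A_j(q_i)$, $j<m$, in the lexicographic order of the pairs $(j,i)$. Keep
a row if it is not in the span of $\mathcal B$ and the preceding rows. Differentiating a linear
dependence, we see that if $A_j(q_i)$ is discarded, then so is $A_{j+1}(q_i)$. Let $V_j$ be the
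$\F$--span of those $q_i$ for which $A_j(q_i)$ is kept. Then
$V_0\supseteq V_1\supseteq\dots\supseteq V_{m-1}$. By Proposition \ref{p:rank}, the number
$r=\sum_j\dim V_j$ of kept rows satisfies
\begin{equation}\label{f:r}
   lm/2-e\mu\le r\le lm\,.
\end{equation}

The $e\mu$ Frobenius rows and the $r$ kept rows are independent. Choose a set $\mathcal C$ of
$r+e\mu$ columns on which they have a nonzero determinant. Divide each column $(u,k)$ by $f_u^t$,
and denote the resulting determinant by $W\in K^*$. Put
$$
   Z=p(a+\mu)e\mu\,O'+t\mu\sum_{u\in U}(f_u)_0+\sum_{(u,k)\in\mathcal C}\Delta_u\,.
$$
Finally, for $b\in E'(\F_p)$ let $U_b=\{u\in U~:~f_u(b)\notin R\}$.

\begin{lemma}\label{l:main}
We have $W\in L(Z)$. Moreover, if $b\in E'(\F_p)$ and $\varphi(b)\ne O$, then
\begin{equation}\label{f:gain}
   \ord_bW\ge-\ord_bZ+\mu\,(r-m|U_b|)\,.
\end{equation}
\end{lemma}

\begin{proof}
Expand $W$ along the Frobenius rows by Laplace's rule. In these rows the columns with a fixed $u$
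span a space of dimension at most $\mu$. So a nonzero minor contains at most $\mu$ columns with
any given $u$. Since $(\pd^ic_k)^p\in L(p(a+\mu)O')$, the poles of such a minor are bounded by
the first two terms of $Z$. By Lemma \ref{l:poles}, the poles of the complementary minor are
bounded by the third term. Thus $W\in L(Z)$. The estimate is local. At a given point it remains
valid if some of the $r$ kept rows are replaced by rows which, after the division by $f_u^t$, are
regular at that point.

Fix $b$ as in the statement and a local parameter $z$ at $b$. Let $Q_b\subseteq L(lO)$ be the
subspace of functions vanishing on $U_b$. We claim that for every $q\in Q_b$
\begin{equation}\label{f:contact}
   A_0(q)\equiv z^\mu N_q\pmod{\mathcal B}\,,
\end{equation}
where the row $N_q$ is regular at $b$ and vanishes in all columns with $u\in U_b$.

Since $\mu<p$, the numbers $(\pd^jg)(b)$, $j<\mu$, are coordinates on the space of functions $g$
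regular at $b$, taken modulo $z^\mu$. So there are functions $\tau_j$, regular at $b$, such that
$g\equiv\sum_{j<\mu}(\pd^jg)(b)\,\tau_j\pmod{z^\mu}$ for all such $g$. Further,
$(\pd^ic_k)(b)\in\F_p$, whence
$$
   (\pd^ic_k)^p\equiv(\pd^ic_k)(b)\pmod{z^p}\,.
$$
Using Leibniz's rule and Lemma \ref{l:derivatives}, we obtain for $u\notin U_b$
$$
   w_uc_k\equiv\sum_{j<\mu}\tau_j\sum_{i\le j}\binom ji\Theta_{j-i,b}(u)\,(\pd^ic_k)^p
   \pmod{z^\mu}\,.
$$
All products $q\Theta_{j-i,b}$ belong to $L(eO)$. Hence the row
$$
   A_0(q)-\sum_{j<\mu}\tau_j\sum_{i\le j}\binom ji B_i(q\Theta_{j-i,b})
$$
is divisible by $z^\mu$ in the columns with $u\notin U_b$. In the other columns it is zero,
because $q(u)=0$ there. This gives (\ref{f:contact}).

Choose a basis of $L(lO)$ such that $Q_b$ and each space of the chain $V_j$ are spanned by
subsets of it. If we write the kept rows in this basis, then $W$ is multiplied by a nonzero
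constant. Let $q\in Q_b$ be a basis element. It occurs in the rows $A_j(q)$, $0\le j<m_q$, for
some $m_q\ge0$. By (\ref{f:contact}) and the inclusion $\pd\mathcal B\subseteq\mathcal B$, these
rows can be replaced by $\pd^j(z^\mu N_q)$ without changing the determinant. By Leibniz's rule
they can then be replaced by $z^\mu\pd^jN_q$. The total number of such rows is
$$
   \sum_{j<m}\dim(V_j\cap Q_b)\ge r-m|U_b|\,.
$$
Take the factor $z^\mu$ out of each of them. The rows $\pd^jN_q$ remain regular at $b$ after the
division by $f_u^t$, since $f_u$ is a unit at $b$ for $u\notin U_b$. Applying the local estimate
from the beginning of the proof, we get (\ref{f:gain}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $u\in U\subseteq G$. By Lemma \ref{l:Lang}, when $b$ runs over $E'(\F_p)$, the point
$\varphi(b)+u$ run through $G$ exactly $\nu$ times. So (\ref{f:assumption}) gives
$\sum_b|U_b|\le8ln/40$. There are $n-\nu$ rational points with $\varphi(b)\ne O$. The divisor
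$\operatorname{div}W+Z$ is effective and has degree $\deg Z$. Hence Lemma \ref{l:main} implies
$$
   \deg Z\ge\mu\Bigl((n-\nu)\,r-\frac{mln}5\Bigr)\,.
$$
Using (\ref{f:parameters}) and (\ref{f:r}), we find that
\begin{equation}\label{f:lower}
   \frac{\deg Z}{\mu nla}\ge\Bigl(1-\frac1h\Bigr)\Bigl(2-\frac{21}{20\mu}\Bigr)-\frac45
   =\frac65-o(1)\,.
\end{equation}

On the other hand, $\deg(f_u)_0=D\nu$ and $|\mathcal C|\le lm+e\mu\le5la$, so
$$
   \deg Z\le p(a+\mu)e\mu+8lt\mu D\nu+5laM\,.
$$
By Hasse's theorem $p/n=1+o(1)$. Since $\nu/n=1/h$ and $M\ll\nu a$, it follows that
$$
   \frac{\deg Z}{\mu nla}\le\frac{21}{20}+o(1)+O\Bigl(\frac t{ha}+\frac a{h\mu}\Bigr)
   =\frac{21}{20}+o(1)+O\Bigl(\frac{t^{1/3}}h\Bigr)\,.
$$
As $h\ge Ct^{1/3}$, this contradicts (\ref{f:lower}) once $C$ is large in terms of $D$. The
theorem is proved.
\end{proof}

\begin{note}
It is essential that the field is prime. Let $q=p^2$, and let $E$ and $f$ be defined over $\F_p$.
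Then $E(\F_p)$ is a subgroup of $E(\F_q)$ of order about $q^{1/2}$, and all finite values of $f$
on it are squares in $\F_q$. In our proof Lemma \ref{l:indicial} requires the number $m$ of
derivatives, which can be as large as $p^{2/3}$, not to exceed the characteristic.
\end{note}

\section{On character sums and generated subgroups.}\label{sec:appl}

We begin with the corollary stated in the introduction.

\begin{proof}[Proof of Corollary \ref{cor:sums}]
For a $d$--th root of unity $\zeta$ let $N_\zeta$ be the number of $P\in G$ with
$\chi(f(P))=\zeta$. Put $N=\sum_\zeta N_\zeta$, so that $h-2D\le N\le h$. By Theorem \ref{t:main}
we have $N_\zeta\le39h/40$. Since $h\ge C'$ is large,
$$
   \sum_{\zeta\ne\zeta'}N_\zeta N_{\zeta'}\ge N\Bigl(N-\frac{39h}{40}\Bigr)\ge\frac{h^2}{50}\,.
$$
Also $1-\operatorname{Re}(\zeta/\zeta')\ge2\sin^2(\pi/d)\ge8/d^2$ for $\zeta\ne\zeta'$. Hence
$$
   |S_\chi(f,G)|^2\le h^2\Bigl(1-\frac{4}{25d^2}\Bigr)\,,
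$$
which gives the first bound. For $d=2$ we have
$|S_\chi(f,G)|=2\max_\zeta N_\zeta-N\le0.95h+2D\le0.96h$.
\end{proof}

Theorem \ref{t:main} is uniform in $R$. So it shows that the values of a function on $G$
generate a large multiplicative group.

\begin{corollary}\label{cor:generate}
Let $f\in\F_p(E)$ be a nonconstant function of degree $D$, and suppose that the orders of its
zeros and poles have greatest common divisor one. Let $A\subseteq G$ be a set free of zeros and
poles of $f$, with $|A|>39|G|/40$. Then the group generated by $f(A)$ either coincides with
$\F_p^*$ or has order greater than $(|G|/C)^3$, where $C=C(D)$. In particular, $f(A)$ generates
$\F_p^*$ if $|G|\ge Cp^{1/3}$.
\end{corollary}

\begin{proof}
Let $R$ be this group. If its index $d$ exceeds one, then $f$ is $d$--ramified, while inequality
(\ref{f:main}) fails. Hence $|G|<C|R|^{1/3}$.
\end{proof}

The corollary applies to $f=Y$, and to $f=X-\lambda$ whenever $\lambda\in\F_p$ is not the
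abscissa of a point of order two.

Finally, let $\Psi_j$ be the division polynomials of $E$. The estimates of \cite{SS} for the sums
of $\chi(\Psi_j(P))$ are nontrivial when the order of $P$ is at least $p^{1/2+\varepsilon}$. We
obtain a weaker saving for points of much smaller order.

\begin{corollary}\label{cor:division}
Let $\chi$ be the Legendre symbol, and let $P\in E(\F_p)$ be a point of order $h\ge Cp^{1/3}$,
where $C$ is a sufficiently large absolute constant. Then
$$
   \Bigl|\sum_{j=1}^{h-1}\chi(\Psi_j(P))\Bigr|\le\frac{39}{40}\,h+2\,.
$$
\end{corollary}

\begin{proof}
The function $f=X(P)-X$ has degree two and simple zeros at $\pm P$. For $2\le j\le h-2$ the
multiplication formula (see \cite{Silverman}) gives
$$
   f(jP)=\frac{\Psi_{j-1}(P)\Psi_{j+1}(P)}{\Psi_j(P)^2}\in\F_p^*\,.
$$
By Theorem \ref{t:main}, this is a nonresidue for at least $h/40-3$ values of $j$. For such $j$
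the symbols $\chi(\Psi_{j-1}(P))$ and $\chi(\Psi_{j+1}(P))$ are opposite. Each index belongs to
at most two of the pairs $\{j-1,j+1\}$. So each sign occurs in the sum at least $h/80-3/2$ times,
and the bound follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} P.H.T. Beelen, J.M. Doumen, {\it Pseudorandom sequences from elliptic curves},
Finite Fields with Applications to Coding Theory, Cryptography and Related Areas, Springer, 2002,
37--52.

\bibitem{BGK} J. Bourgain, A.A. Glibichuk, S.V. Konyagin, {\it Estimates for the number of sums
and products and for exponential sums in fields of prime order}, J. London Math. Soc. 73 (2006),
380--398.

\bibitem{Chen} Z. Chen, {\it Elliptic curve analogue of Legendre sequences}, Monatsh. Math. 154
(2008), 1--10.

\bibitem{Cochrane} A. Cochrane, {\it Breaking the square-root barrier for Paley cliques and
bilinear character sums}, arXiv:2612.36673.

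\bibitem{CZ} P. Corvaja, U. Zannier, {\it Greatest common divisors of $u-1$, $v-1$ in positive
characteristic and rational points on curves over finite fields}, J. Eur. Math. Soc. 15 (2013),
1927--1942.

\bibitem{GV} A. Garcia, J.F. Voloch, {\it Fermat curves over finite fields}, J. Number Theory 30
(1988), 345--356.

\bibitem{GK} V. Guruswami, S. Kopparty, {\it Explicit subspace designs}, Combinatorica 36 (2016),
161--185.

\bibitem{HP} B. Hanson, G. Petridis, {\it Refined estimates concerning sumsets contained in the
roots of unity}, Proc. London Math. Soc. 122 (2021), 353--358.

\bibitem{HBK} D.R. Heath--Brown, S.V. Konyagin, {\it New bounds for Gauss sums derived from $k$th
powers, and for Heilbronn's exponential sum}, Quart. J. Math. 51 (2000), 221--235.

\bibitem{KS} D.R. Kohel, I.E. Shparlinski, {\it On exponential sums and group generators for
elliptic curves over finite fields}, Lecture Notes in Comput. Sci. 1838, Springer, 2000,
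395--404.

\bibitem{SV} I.D. Shkredov, I.V. Vyugin, {\it On additive shifts of multiplicative subgroups},
Sb. Math. 203 (2012), 844--863.

\bibitem{SS} I.E. Shparlinski, K.E. Stange, {\it Character sums with division polynomials},
Canad. Math. Bull. 55 (2012), 850--857.

\bibitem{Silverman} J.H. Silverman, {\it The Arithmetic of Elliptic Curves}, 2nd ed., Springer,
2009.

\bibitem{Stepanov} S.A. Stepanov, {\it On the number of points of a hyperelliptic curve over a
finite prime field}, Math. USSR-Izv. 3 (1969), 1103--1114.

\bibitem{StV} K.-O. St\"ohr, J.F. Voloch, {\it Weierstrass points and curves over finite fields},
Proc. London Math. Soc. 52 (1986), 1--19.

\end{thebibliography}

\end{document}
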